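\documentclass[12pt,a4paper]{article}

\usepackage[margin=20mm,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumitem}

\newtheorem{Def}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Cutting sparse graphs without knowing the costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that we have to cut a sparse graph into pieces, and somebody else decides how much each vertex or edge costs.
We show that on graphs of polynomial, or even subexponential, expansion, one random cut is cheap for all cost functions, with bounds independent of the size of the graph.
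First, there is a random balanced separator that uses each vertex with probability at most $1/t$, apart from a bounded number of outliers.
This proves a conjecture of Dvo\v{r}\'ak.
For polynomial expansion, the number of outliers is polynomial in $t$, and we find the optimal exponent.
Second, there is a random partition into sets of bounded diameter that cuts each edge with probability at most $\eps$.
\end{abstract}

\section{Introduction}

A balanced separator of an $n$-vertex graph is a set of vertices whose removal leaves no component with more than $2n/3$ vertices.
Dvo\v{r}\'ak and Norin \cite{DvNo}, building on Plotkin, Rao and Smith \cite{PRS}, proved that a hereditary class has balanced separators of size $O(n^{1-\delta})$ for some $\delta>0$ if and only if it has polynomial expansion.
Such classes include all proper minor-closed classes and many geometric classes, and they may have unbounded degrees.

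If the vertices have costs, then a small separator need not be cheap.
For example, if the center of a star carries half of the total cost and the leaves share the other half equally, then every balanced separator costs a constant fraction of the total.
So we must be allowed to take a few vertices, called outliers, for free.
Dvo\v{r}\'ak \cite{Dv18}, \cite[Conjecture 1]{Dv22} conjectured that few are enough: in a class of polynomial expansion, there is always a balanced separator which costs at most a $1/t$ fraction of the total, apart from $q(t)$ outliers.
The point is that $q(t)$ does not depend on $n$.

Dvo\v{r}\'ak \cite{Dv18} proved the statement with $\mathrm{poly}(t\log n)$ outliers.
In \cite{Dv22} he obtained $\exp(\mathrm{poly}(t))\cdot\log\log\cdots\log n$ outliers, for any fixed number of logarithms.
The conjecture was known for the fractionally treewidth-fragile classes of \cite{Dv16}, which include the proper minor-closed classes and the bounded-degree classes of polynomial expansion.
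In this paper, we prove it in general, with a polynomial $q$ whose exponent is best possible.

The same dependence on $n$ appears when we ask for pieces of small diameter.
Every graph has a random partition into sets of diameter $O(\eps^{-1}\log n)$ that cuts each edge with probability at most $\eps$; see Linial and Saks \cite{LiSa}.
Klein, Plotkin and Rao \cite{KPR} removed the factor $\log n$ for proper minor-closed classes, and their result carries over to fractionally treewidth-fragile classes.
The repeated contraction of stars, used in local algorithms by Czygrinow, Ha\'n\'ckowiak and Wawrzyniak \cite{CHW}, works for sublogarithmic expansion \cite{ASS}.
To our knowledge, no bound independent of $n$ was known for polynomial expansion.
We prove one for all classes of subexponential expansion.
Bonamy et al.\ \cite{Bonamy} asked whether polynomial expansion implies bounded asymptotic dimension.
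We do not answer this question, but Corollary~\ref{padded} proves its fractional relaxation.

To make the cuts independent of the costs, we use the convexity argument by which Cs\'oka \cite{Csoka} eliminated preprocessing from local algorithms.
He observed that the value of a fixed algorithm is linear on a compact convex set of instances.
Hence, if each instance has its own good algorithm, then one random mixture is good for all of them.
Here the instances are the cost functions.
We first let the cut depend on the costs, and then we replace this dependence by randomness.
(For treewidth, the same duality is used in \cite{Dv18}.)
What we gain by looking at the costs is an order of the vertices, from the most expensive to the cheapest.
The new idea in both proofs is to grow connected sets from expensive vertices, so that the cost of such a vertex takes over the role of $1/n$ in the usual ball-growing arguments.

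\section{Model and results} \label{model}

All graphs are finite and simple, with no bound on the degrees.
We write $B_r(x)$ for the set of vertices at distance at most $r$ from $x$.
The \textbf{diameter} of a set $S\subseteq V(G)$ is the largest distance in $G$ between two of its vertices; this is often called weak diameter.
For a function $\rho$ on a finite set, $\rho(X)$ denotes $\sum_{x\in X}\rho(x)$.

A \textbf{depth-$r$ minor} of $G$ is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$, the branch sets.
Let $\nabla_r(G)$ be the maximum of $|E(H)|/|V(H)|$ over the depth-$r$ minors $H$ of $G$.
Let $\omega_r(G)$ be the order of the largest complete depth-$r$ minor, so $\omega_r(G)\le 2\nabla_r(G)+1$.
Suppose that $\nabla_r(G)\le f(r)$ for all $r$ and all $G\in\F$, where $f$ is nondecreasing.
The class $\F$ has \textbf{polynomial expansion} if $f$ can be a polynomial, and \textbf{subexponential expansion} if we can have $\log f(r)=o(r)$.

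A \textbf{weight function} $w$ and a \textbf{cost function} $\rho$ are both nonnegative functions, but they play different roles.
The weights define balance: a set $S\subseteq V(G)$ is a \textbf{$w$-balanced separator} if each component of $G-S$ has weight at most $\frac23 w(V(G))$.
The costs measure what we pay.

\begin{Def}
A random subset $X$ of a finite set $U$ is \textbf{$\alpha$-thin} if $\Prob(u\in X)\le\alpha$ for every $u\in U$.
\end{Def}

An $\alpha$-thin set has expected cost at most $\alpha\rho(U)$ for every cost function $\rho$.

\begin{Theorem} \label{main1}
Let $\F$ be a class of subexponential expansion.
For every integer $t\ge2$ there is a number $q(t)$ with the following property.
For each $G\in\F$ and each weight function $w$, there is a random pair $(C,M)$ of vertex sets such that $C\cup M$ is a $w$-balanced separator, $|M|\le q(t)$, and $C$ is $(1/t)$-thin.
If $\omega_r(G)=O((r+1)^a)$ on $\F$, then we can take
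\[
q(t)=O\big((t\log t)^{2a+1}\big).
\]
\end{Theorem}

Given a cost function $\rho$, some outcome has $\rho(C)\le\rho(V(G))/t$.
With $w\equiv1$, this is Dvo\v{r}\'ak's conjecture.
We can also fix the outliers in advance.

\begin{Corollary} \label{fixed}
In the setting of Theorem~\ref{main1}, there are a fixed set $Z$ of at most $2t\,q(2t)$ vertices and a random $w$-balanced separator $S$ such that $S\setminus Z$ is $(1/t)$-thin.
\end{Corollary}

\begin{Remark}
In \cite{Dv22}, bounds for edge separators and for distance-$r$ separators are deduced from the bound on the number of outliers.
The same deductions can start from Theorem~\ref{main1}.
For polynomial expansion and fixed $r$, the number of exceptional vertices in these results becomes polynomial in $t$ and independent of $n$.
\end{Remark}

A partition of $V(G)$ \textbf{cuts} an edge if the two endpoints lie in different parts.

\begin{Theorem} \label{main2}
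Let $\F$ be a class of subexponential expansion.
For every $\eps\in(0,1]$ there is a number $\Delta$ such that each $G\in\F$ has a random partition into sets of diameter at most $\Delta$ for which the set of cut edges is $\eps$-thin.
If $\F$ has polynomial expansion, then we can take $\Delta=O(\eps^{-2}\log(2/\eps))$.
\end{Theorem}

\begin{Corollary} \label{padded}
Let $\F$ be a class of subexponential expansion.
For every $r\ge1$ and $\eps\in(0,1]$ there is a number $\Delta$ such that each $G\in\F$ has a random partition into sets of diameter at most $\Delta$ in which, for every vertex $x$, the ball $B_r(x)$ lies inside one part with probability at least $1-\eps$.
\end{Corollary}

Section~\ref{sec:proof} gives explicit forms of the two theorems and proves them.
Section~\ref{sec:sharp} shows that the exponent $2a+1$ and the assumption of subexponential expansion cannot be improved.

\section{Proof of the main results} \label{sec:proof}

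In the following two statements, $f$ is a nondecreasing function with positive integer values.

\begin{Theorem} \label{general1}
Suppose that $\omega_r(G)\le f(r)$ for all $r$.
Let $t$ and $J$ be positive integers such that
\begin{equation} \label{Jdef}
\sum_{j>J} j\,f(4tj)^2\,2^{-j}\le\frac1{32t^3}.
\end{equation}
Then for every weight function $w$ there is a random pair $(C,M)$ such that $C\cup M$ is a $w$-balanced separator, $|M|\le 4tJ\,f(4tJ)^2$, and $C$ is $(1/t)$-thin.
\end{Theorem}

\begin{Theorem} \label{general2}
Suppose that $\nabla_r(G)\le f(r)$ for all $r$.
Let $0<\eps\le1$, and let $k$ be a positive integer such that
\begin{equation} \label{kdef}
e^{\eps^2k/8}\ge10^5\,k^4f(4k).
\end{equation}
Then $G$ has a random partition into sets of diameter at most $8k$ for which the set of cut edges is $\eps$-thin.
\end{Theorem}

The first lemma removes the dependence on the costs.
It is the special case of the convexity argument of \cite{Csoka} that we need, and it is a form of the minimax theorem.

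\begin{Lemma} \label{mixing}
Let $\X$ be a family of subsets of a finite set $U$.
Suppose that for every cost function $\rho$ on $U$ there is an $X\in\X$ with $\rho(X)\le\alpha\rho(U)$.
Then some random member of $\X$ is $\alpha$-thin.
\end{Lemma}

\begin{proof}
Let $K\subset\R^U$ be the convex hull of the indicator vectors of the members of $\X$, and let $L=\{z\in\R^U\mid z(u)\le\alpha\text{ for all }u\}$.
We need $K\cap L\ne\emptyset$.
Otherwise, since $K$ is compact and $L$ is closed and convex, there is a vector $\rho$ with $\min_{z\in K}\rho\cdot z>\sup_{z\in L}\rho\cdot z$.
The supremum is finite, so $\rho\ge0$ and the supremum equals $\alpha\rho(U)$.
This contradicts the assumption.
\end{proof}

\subsection{Proof of Theorems~\ref{main1} and \ref{general1}}

The next proof runs the procedure of Plotkin, Rao and Smith \cite{PRS}, in the version with weights and costs from \cite{Dv18,Dv22}, with two changes.
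Each new branch set is grown from the most expensive remaining vertex.
And a branch set is discarded as soon as its neighborhood is cheap relative to its own cost; we do not wait until the neighborhood is empty.

\begin{Lemma} \label{cheapsep}
Under the assumptions of Theorem~\ref{general1}, for every weight function $w$ and every cost function $\rho$ on $V=V(G)$, there is a $w$-balanced separator $C\cup M$ with $|M|\le4tJ\,f(4tJ)^2$ and $\rho(C)\le\rho(V)/t$.
\end{Lemma}

\begin{proof}
If $\rho(V)=0$, take $C=V$ and $M=\emptyset$.
So let $\rho(V)=1$, and put $s=2t$.
The \emph{level} of a vertex $x$ of positive cost is $j(x)=\lceil\log_2(s/\rho(x))\rceil\ge1$.
Thus
\begin{equation} \label{level}
s\,2^{-j(x)}\le\rho(x)<2s\,2^{-j(x)}.
\end{equation}
We maintain a partition $V=A\cup B\cup R\cup S_1\cup\dots\cup S_m$, with a root $x_i\in S_i$ for each $i$, and with the following properties.
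\begin{enumerate}[label=(\alph*)]
\item $w(A)\le\frac23w(V)$, and no edge joins $A$ to $R$.
\item $\rho(B)\le\rho(A)/s$, and all vertices outside $B$ have positive cost.
\item Any two of the sets $S_i$ are joined by an edge.
\item No vertex of $S_i\cup R$ is more expensive than $x_i$.
\item With $d_i=2s\,j(x_i)$, each vertex of $S_i$ is within distance $d_i$ of $x_i$ in $G[S_i]$, and $|S_i|\le d_if(d_i)$.
\end{enumerate}
Initially $A=\emptyset$, $m=0$, $B$ consists of the vertices of cost zero, and $R=V\setminus B$.
For a set $X$, let $N(X)$ be the set of vertices in $R\setminus X$ with a neighbor in $X$.
While $w(R)>\frac23w(V)$, we make the first of the following moves that is possible.

\emph{Move 1.}
If a nonempty $X\subseteq R$ satisfies $w(X)\le w(R)/2$ and $\rho(N(X))\le\rho(X)/s$, then move $X$ to $A$ and $N(X)$ to $B$.
The new weight of $A$ is at most $w(V)-w(R)/2\le\frac23w(V)$.
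The other properties are clearly preserved.

\emph{Move 2.}
If $\rho(N(S_i))\le\rho(S_i)/s$ for some $i$, then move $S_i$ to $A$ and $N(S_i)$ to $B$.
The new weight of $A$ is at most $w(V)-w(R)\le\frac13w(V)$, and again all properties are preserved.

\emph{Move 3.}
Otherwise, let $x$ be a most expensive vertex of $R$, and let $j=j(x)$.
Consider any $Y\subseteq R$ with $\rho(Y)\ge2^{-j}$, and let $Y_h$ be the set of vertices within distance $h$ of $Y$ in $G[R]$.
We claim that $w(Y_{sj})>w(R)/2$.
If not, then the failure of Move 1 gives $\rho(Y_{h+1})>(1+1/s)\rho(Y_h)$ for all $h<sj$.
As $(1+1/s)^s\ge2$, we get $\rho(Y_{sj})>2^j\rho(Y)\ge1$, which is impossible.

The claim applies to $Y=\{x\}$.
It also applies to $Y=N(S_i)$, because the failure of Move 2, property (d) and \eqref{level} give
\[
\rho(N(S_i))>\rho(x_i)/s\ge\rho(x)/s\ge2^{-j}.
\]
Two subsets of $R$ of weight more than $w(R)/2$ intersect.
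Hence $G[R]$ contains a path of length at most $d=2sj$ from $x$ to $N(S_i)$, for each $i$.
Let $S_{m+1}$ consist of $x$ and the vertices of these $m$ paths.
Take it out of $R$, and let $x_{m+1}=x$.

Properties (a)--(d) still hold.
By (d), we have $j(x_i)\le j$ for all $i$.
So $S_1,\dots,S_{m+1}$ form a complete minor of depth $d$, and $m+1\le f(d)$.
Therefore $|S_{m+1}|\le1+md\le d\,f(d)$, which gives (e).

Moves 1 and 3 decrease $|R|$, and Move 2 decreases $m$ without increasing $|R|$.
So the procedure stops, and then $B\cup S_1\cup\dots\cup S_m$ is a $w$-balanced separator by (a).

For each $j$, the sets $S_i$ with $j(x_i)\le j$ form a complete minor of depth $2sj=4tj$.
Thus there are at most $f(4tj)$ of them, and by (e) they have at most $4tj\,f(4tj)^2$ vertices in total.
Let $M$ be the union of the $S_i$ with $j(x_i)\le J$, and let $C$ be the union of $B$ and the other $S_i$.
Then $M$ has the required size.
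By (b), (d), \eqref{level} and \eqref{Jdef},
\[
\rho(C)\le\frac1{2t}+\sum_{j>J}4tj\,f(4tj)^2\cdot4t\,2^{-j}\le\frac1t. \qedhere
\]
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{general1}}}]
Let $\X$ be the family of those sets $C\subseteq V(G)$ that can be extended to a $w$-balanced separator by adding at most $4tJ\,f(4tJ)^2$ vertices.
By Lemma~\ref{cheapsep}, Lemma~\ref{mixing} applies to $\X$ with $\alpha=1/t$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{main1}}}]
If $\log f(r)=o(r)$, then the series in \eqref{Jdef} converges for each $t$, so a suitable $J$ exists.
If $f(r)=O((r+1)^a)$, then the left side of \eqref{Jdef} is $O(t^{2a}2^{-J/2})$, so we can take $J=O(\log t)$.
Now apply Theorem~\ref{general1}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary~\ref{fixed}}}]
Take $(C,M)$ from Theorem~\ref{main1} for $2t$, and let $S=C\cup M$.
Let $Z$ be the set of vertices that lie in $M$ with probability more than $1/(2t)$.
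Then $|Z|\le2t\,q(2t)$, and each vertex outside $Z$ lies in $S$ with probability at most $1/t$.
\end{proof}

\subsection{Proof of Theorems~\ref{main2} and \ref{general2}}

We need to know that branch sets may overlap a little.
Statements of this kind are known, see Har-Peled and Quanrud \cite{HPQ}; we include a proof of the version that we use.

\begin{Lemma} \label{overlap}
Let $U\subseteq V(G)$.
For each $u\in U$, let $Z_u$ be a vertex set containing $u$, all of whose vertices are within distance $r$ of $u$ in $G[Z_u]$.
Suppose that each vertex lies in at most $b$ of these sets.
Then at most $4b(2r+1)\nabla_r(G)|U|$ pairs of them intersect.
\end{Lemma}

\begin{proof}
For each intersecting pair $\{u,v\}$, choose paths $P_u$ in $G[Z_u]$ and $P_v$ in $G[Z_v]$ of length at most $r$, leading from $u$ and from $v$ to a common vertex.
Let $z$ be the first vertex of $P_u$ that lies on $P_v$.
If $z\ne u$, take the part of $P_u$ before $z$ and the part of $P_v$ up to and including $z$.
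If $z=u$, take $\{u\}$ and the part of $P_v$ before $u$.
In both cases we get two disjoint \emph{segments}, starting at $u$ and at $v$, which are joined by an edge and have at most $2r+1$ vertices together.

Keep each $u\in U$ independently with probability $p=1/(2b(2r+1))$.
A pair $\{u,v\}$ \emph{survives} if $u$ and $v$ are kept, and $Z_y$ avoids its two segments for every other kept $y$.
This has probability at least $p^2/2$.
For each $u$, form the union of its segments over all surviving pairs.
These unions are disjoint.
Indeed, if the segment of $u$ for $\{u,v\}$ meets the segment of $u'\ne u$ for $\{u',v'\}$, then survival forces $u'=v$ and $v'=u$, but the two segments of one pair are disjoint.

So the surviving pairs are the edges of a depth-$r$ minor whose vertices are kept elements of $U$.
If $e$ is the number of intersecting pairs, then taking expectations gives $p^2e/2\le\nabla_r(G)\,p|U|$.
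\end{proof}

For a cost function $\rho$ on the edges, let $\pi(v)$ be the total cost of the edges at $v$.
Let $\partial S$ be the set of edges with exactly one endpoint in $S$.

\begin{Lemma} \label{folner}
Under the assumptions of Theorem~\ref{general2}, let $G$ be nonempty, and let $\eta=\eps/2$.
For every cost function $\rho$ on $E(G)$, there is a nonempty set $S\subseteq V(G)$ of diameter at most $8k$ with $\rho(\partial S)\le\eta\,\pi(S)$.
\end{Lemma}

\begin{proof}
Suppose not.
Considering singletons, we see that $\pi$ is positive, and we normalize so that $\pi(V(G))=1$.
We will build a shallow minor that is too dense.
Put
\[
d=180k^2f(4k),\qquad D=65d,\qquad K=e^{\eta^2k/2}.
\]
By \eqref{kdef}, we have $K\ge6k^2D$.

\emph{Step 1: balls grow and walks escape.}
For $i<k$ we have $\pi(B_{i+1}(v))\ge\pi(B_i(v))+\rho(\partial B_i(v))\ge(1+\eta)\pi(B_i(v))$.
Hence
\begin{equation} \label{growth}
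\pi(B_k(v))\ge(1+\eta)^k\pi(v)\ge K\pi(v).
\end{equation}
Let $P(x,y)=\rho(xy)/\pi(x)$ be the transition operator of the reversible random walk, acting on $L^2(\pi)$.
For a set $S$ of diameter at most $8k$, let $P_S$ be its restriction to $S$, that is, the operator of the walk killed outside $S$.
We recall the proof of Cheeger's inequality.
If $\psi\ge0$ is supported on $S$, then our assumption, applied to the level sets of $\psi^2$, and the Cauchy--Schwarz inequality give
\[
\eta\|\psi\|^2\le\sum_{xy\in E(G)}\rho(xy)\,\big|\psi(x)^2-\psi(y)^2\big|
\le\Big(\|\psi\|^2-\langle\psi,P\psi\rangle\Big)^{1/2}\Big(\|\psi\|^2+\langle\psi,P\psi\rangle\Big)^{1/2}.
\]
So $\langle\psi,P\psi\rangle\le\sqrt{1-\eta^2}\,\|\psi\|^2$.
Since $P_S$ is self-adjoint and has nonnegative entries,
\begin{equation} \label{escape}
\|P_S\|^k\le(1-\eta^2)^{k/2}\le1/K.
\end{equation}

\emph{Step 2: seeds and cells.}
Order the vertices so that $\pi$ is nonincreasing.
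Going through this order, declare a vertex to be a \emph{seed} if there is no earlier seed within distance $2k$ of it.
The balls of radius $k$ around the seeds are disjoint, and every vertex $v$ has a seed $u$ within distance $2k$ with $\pi(u)\ge\pi(v)$.

Let $g_j(y)$ be the first seed in $B_j(y)$, if there is one, and let $g=g_{3k}$.
(First vertices of balls are also used for the neighborhood covers of \cite{GKS}.)
The function $g$ is defined everywhere, and
\begin{equation} \label{dominate}
\pi(g(x))\ge\pi(v)\qquad\text{for all }v\in B_k(x).
\end{equation}
The \emph{cell} of a seed $u$ is $Z_u=\{y\mid g_j(y)=u\text{ for some }0\le j\le3k\}$.
If $g_j(y)=u\ne y$, and $y'$ follows $y$ on a shortest path to $u$, then $g_{j-1}(y')=u$, because $u\in B_{j-1}(y')\subseteq B_j(y)$.
So each vertex of $Z_u$ is within distance $3k$ of $u$ in $G[Z_u]$.
Each vertex lies in at most $3k+1$ cells.

Define the \emph{mass} of a seed by $\mu(u)=\pi(B_k(u))+\pi(g^{-1}(u))$.
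Then $\sum_u\mu(u)\le2$, and $\mu(u)\ge K\pi(u)$ by \eqref{growth}.
For two seeds, write $\mu(u,v)=\min(\mu(u),\mu(v))$.

\emph{Step 3: the walk is spread over many pairs of seeds.}
Let $X_0,\dots,X_k$ be the random walk started from the distribution $\pi$, and let
\[
\varphi(u,v)=\Prob\big(g(X_0)=u,\ g(X_k)=v\big).
\]
By reversibility, $\varphi$ is symmetric.
We claim that every partial function $h$ from seeds to seeds satisfies
\begin{equation} \label{function}
\sum_u\varphi(u,h(u))\le1/K.
\end{equation}
For a seed $v$, let $A_v=\{x\mid h(g(x))=v\}$.
A walk of length $k$ that ends in $g^{-1}(v)$ stays in $S=B_{4k}(v)$.
So by \eqref{escape},
\[
\Prob\big(X_0\in A_v,\ g(X_k)=v\big)\le\frac1K\sqrt{\pi(A_v)\,\pi(g^{-1}(v))}.
\]
The sets $A_v$ are disjoint, and so are the sets $g^{-1}(v)$.
Summing over $v$ and using Cauchy--Schwarz gives \eqref{function}.

Call an ordered pair $(u,v)$ of seeds \emph{light} if $u\ne v$ and $\varphi(u,v)\le\mu(u,v)/D$.
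We have $\sum_v\varphi(u,v)=\pi(g^{-1}(u))\le\mu(u)$.
So for each $u$, fewer than $D$ seeds $v$ satisfy both $\mu(v)\ge\mu(u)$ and $\varphi(u,v)>\mu(u,v)/D$.
Hence the pairs that are not light are covered by the identity, by $D$ partial functions, and by the reverses of these.
By \eqref{function}, their total $\varphi$-value is at most $(2D+1)/K\le1/2$.

\emph{Step 4: sampling walks.}
For a walk $\gamma=(x_0,\dots,x_k)$, let $p(\gamma)$ be its probability, and let $\mu(\gamma)=\mu(g(x_0),g(x_k))$.
Call $\gamma$ light if $(g(x_0),g(x_k))$ is light.
By Step 3, the light walks have total probability at least $1/2$.
Select each light walk independently with probability
\[
\theta(\gamma)=\frac{D\,p(\gamma)}{8\mu(\gamma)}.
\]
The sum of $\theta$ over the walks belonging to one light ordered pair is at most $1/8$; in particular $\theta(\gamma)\le1$.
If $\gamma$ visits $v$, then $v$ is within distance $k$ of both ends of $\gamma$, so $\mu(\gamma)\ge K\pi(v)$ by \eqref{dominate}.
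The walks visiting $v$ have total probability at most $(k+1)\pi(v)$.
Therefore the sum of $\theta$ over the light walks visiting $v$ is at most $D(k+1)/(8K)$.

A selected walk is \emph{clean} if no other selected walk shares a vertex with it or belongs to the same unordered pair of seeds.
Given that $\gamma$ is selected, it fails to be clean with probability at most
\[
\frac14+\frac{D(k+1)^2}{8K}\le\frac12.
\]
So the expectation of $\sum_{\gamma\text{ clean}}\mu(\gamma)$ is at least $\frac12\sum_{\gamma\text{ light}}\theta(\gamma)\mu(\gamma)\ge D/32$.
Fix an outcome with
\begin{equation} \label{lower}
\sum_{\gamma\text{ clean}}\mu(\gamma)\ge\frac D{32}>2d.
\end{equation}

\emph{Step 5: the contradiction.}
Add the vertices of each clean walk $(x_0,\dots,x_k)$ to the cell of $g(x_0)$.
All vertices of an enlarged cell are within distance $4k$ of its seed inside the cell, and each vertex lies in at most $3k+2$ enlarged cells.
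Each clean walk makes the enlarged cells of $g(x_0)$ and $g(x_k)$ intersect, and different clean walks give different pairs.

For $\tau>0$, let $U_\tau$ be the set of seeds of mass more than $\tau$.
As $4(3k+2)(8k+1)f(4k)\le d$, Lemma~\ref{overlap} shows that at most $d|U_\tau|$ clean walks have $\mu(\gamma)>\tau$.
Integrating over $\tau$, we get
\[
\sum_{\gamma\text{ clean}}\mu(\gamma)\le d\sum_u\mu(u)\le2d,
\]
contrary to \eqref{lower}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{general2}}}]
Fix a cost function $\rho$ on $E(G)$.
Induced subgraphs of $G$ satisfy the same assumptions.
So we can repeatedly apply Lemma~\ref{folner} to the remaining graph and remove the set it gives, until no vertex is left.
Distances in a subgraph are at least as large as in $G$, so this yields a partition into sets of diameter at most $8k$ in $G$.
When a set $S$ is removed, the newly cut edges cost at most $\eta\,\pi(S)$, even with $\pi$ computed in the whole graph $G$.
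Thus all cut edges together cost at most $\eta\,\pi(V(G))=\eps\,\rho(E(G))$.
Now apply Lemma~\ref{mixing} with $U=E(G)$, letting $\X$ consist of the sets of cut edges of all partitions into sets of diameter at most $8k$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{main2}}}]
If $\log f(r)=o(r)$, then \eqref{kdef} holds for all large $k$.
If $f$ is a polynomial, then it holds for some $k=O(\eps^{-2}\log(2/\eps))$.
Now apply Theorem~\ref{general2}.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary~\ref{padded}}}]
We use Zhu's theorem on weak coloring numbers \cite{Zhu}.
Since $\nabla_i$ is bounded on $\F$ for each $i$, there is a number $W$ such that each $G\in\F$ has a vertex order with the following property.
For every $x$, at most $W$ vertices $z$ are the earliest vertex of some $x$--$z$ path of length at most $3r$.
Let $L(x)$ be the set of these vertices.

Take the random partition of Theorem~\ref{main2} for $\eps/(3rW)$.
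With probability at least $1-\eps$, all of $L(x)$ lies in the part of $x$.
Let $z(y)$ be the earliest vertex of $B_{2r}(y)$, and define a new partition by putting $y$ and $y'$ together when $z(y)$ and $z(y')$ are together in the old one.
This increases the bound on the diameters by at most $4r$.
If $y\in B_r(x)$, then shortest paths from $x$ to $y$ and from $y$ to $z(y)$ stay inside $B_{2r}(y)$, so $z(y)\in L(x)$.
Hence $B_r(x)$ lies in one new part whenever $L(x)$ lies in one old part.
\end{proof}

\section{The relations between expansion, outliers and diameter} \label{sec:sharp}

We show that the results cannot be strengthened in three natural directions.

First, subexponential expansion cannot be relaxed to exponential expansion.
Cubic graphs satisfy $\nabla_r(G)\le3\cdot2^r$.
A balanced separator of a cubic expander has linear size, so with unit costs and large $t$ we need linearly many outliers.
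In a cubic graph of girth more than $2\Delta+1$, each set of diameter at most $\Delta$ induces a forest, so a partition into such sets cuts at least a third of the edges.

Second, the number of outliers is polynomial only if the expansion is polynomial.

\begin{Proposition} \label{converse}
Let $t=13(r+1)$.
Suppose that for every weight function $w$ on $G$ there are a set $Z$ of at most $z$ vertices and a random $w$-balanced separator $S$ such that $S\setminus Z$ is $(1/t)$-thin.
Then $\omega_r(G)\le6z$.
\end{Proposition}

\begin{proof}
Suppose that $G$ has a complete depth-$r$ minor with $h>6z$ branch sets.
Give weight $1$ to a center of each branch set, and weight $0$ to all other vertices.
Let $m\ge5h/6$ be the number of branch sets that avoid $Z$.
For each of the $m^2$ ordered pairs of their centers, fix a connecting path that has at most $2r+2$ vertices and avoids $Z$.
A component of $G-S$ contains at most $2h/3$ centers.
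So $S$ meets at least $m-2h/3\ge m/6$ of the $m$ paths starting at any given center.
On the other hand, each path meets $S$ with probability at most $(2r+2)/t<1/6$, a contradiction.
\end{proof}

A class has polynomial expansion if and only if $\omega_r$ is polynomially bounded on it \cite{Dv18}.
So Corollary~\ref{fixed} and Proposition~\ref{converse} give a characterization.

\begin{Corollary}
A class has polynomial expansion if and only if there is a polynomial $p$ with the following property.
For all $t\ge2$, all graphs of the class and all weight functions $w$, some random $w$-balanced separator is $(1/t)$-thin outside a fixed set of at most $p(t)$ vertices.
\end{Corollary}

Third, the bound of Theorem~\ref{main1} is sharp up to the logarithmic factor, already for unit weights and costs.
This reflects the tightness of the exponent in the theorem of Plotkin, Rao and Smith, which is due to Dvo\v{r}\'ak \cite{Dv21}.
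We give a direct example.

\begin{Proposition} \label{sharp}
For every $a\ge0$ there is a class with $\omega_r(G)=O((r+1)^a)$ on which $q(t)=\Omega(t^{2a+1})$ is necessary for infinitely many $t$.
\end{Proposition}

\begin{proof}
For $\ell\ge2$, take a cubic expander on $m=\Theta(\ell^{2a})$ vertices, and subdivide each edge once.
The resulting graph $F$ has $5m/2$ nodes.
By expansion, there is an absolute constant $\beta>0$ such that deleting at most $\beta m$ nodes from $F$ leaves a component with at least $9/10$ of all nodes.

Replace each node of $F$ by an $\ell\times\ell$ grid.
For each edge of $F$, join a side of one grid to a side of the other by a perfect matching that respects the order along the sides.
A node of degree three uses three different sides, and a node of degree two uses two opposite sides.
The resulting graph $G$ has $n=5m\ell^2/2$ vertices.

A complete depth-$r$ minor lies in a ball of radius $3r+1$.
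If $6r+2\le\ell$, then this ball meets at most one grid of a node of degree three.
So it induces a planar graph, and $\omega_r(G)\le4$.
Moreover, $G$ embeds in a surface of Euler genus $O(m)$: take a disc for each grid and a band for each matching.
By Euler's formula, all its complete minors have order $O(\sqrt m)=O(\ell^a)$.
Together, these two bounds give $\omega_r(G)=O((r+1)^a)$ for all $r$.

Let $S$ be a set of at most $\beta m\ell/2$ vertices.
Call a grid intact if it contains fewer than $\ell/2$ vertices of $S$; all but at most $\beta m$ grids are intact.
In an intact grid, more than half of the rows and more than half of the columns avoid $S$.
Their union is connected and contains at least $3/4$ of the grid.
For two adjacent intact grids, some edge of the matching joins these unions.
So $G-S$ has a component with at least $\frac9{10}\cdot\frac34\,n>\frac23n$ vertices.

Thus every balanced separator has more than $\beta m\ell/2$ vertices.
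For $t=\lceil10\ell/\beta\rceil$ we have $n/t\le\beta m\ell/4$.
Hence at least $\beta m\ell/4=\Omega(t^{2a+1})$ outliers are needed.
\end{proof}

We do not know the right bound in Theorem~\ref{main2}.
Long paths show that $\Delta=\Omega(1/\eps)$ is necessary, and our proof loses another factor of $1/\eps$ in Cheeger's inequality.

\begin{Question}
For classes of polynomial expansion, does Theorem~\ref{main2} hold with $\Delta=O(\eps^{-1}\log(2/\eps))$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{ASS} S.~A. Amiri, S.~Schmid and S.~Siebertz. Distributed dominating set approximations beyond planar graphs. \emph{ACM Trans. Algorithms} 15, 2019.

\bibitem{Bonamy} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H. Liu, F.~Pirot and A.~Scott. Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem{Csoka} E.~Cs\'oka. Variants of local algorithms on sparse graphs. arXiv:1202.1565.

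\bibitem{CHW} A.~Czygrinow, M.~Ha\'n\'ckowiak and W.~Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{Proc. DISC}, 2008.

\bibitem{Dv16} Z.~Dvo\v{r}\'ak. Sublinear separators, fragility and subexponential expansion. \emph{European J. Combin.} 52, 2016. arXiv:1404.7219.

\bibitem{Dv18} Z.~Dvo\v{r}\'ak. On classes of graphs with strongly sublinear separators. \emph{European J. Combin.} 71, 2018. arXiv:1710.03117.

\bibitem{Dv21} Z.~Dvo\v{r}\'ak. A note on sublinear separators and expansion. \emph{European J. Combin.} 93, 2021.

\bibitem{Dv22} Z.~Dvo\v{r}\'ak. On weighted sublinear separators. \emph{J. Graph Theory} 100, 2022. arXiv:2007.11853.

\bibitem{DvNo} Z.~Dvo\v{r}\'ak and S.~Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.} 30, 2016.

\bibitem{GKS} M.~Grohe, S.~Kreutzer and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM} 64, 2017.

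\bibitem{HPQ} S.~Har-Peled and K.~Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46, 2017.

\bibitem{KPR} P.~Klein, S.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993.

\bibitem{LiSa} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica} 13, 1993.

\bibitem{PRS} S.~Plotkin, S.~Rao and W.~D. Smith. Shallow excluded minors and improved graph decompositions. In \emph{Proc. SODA}, 1994.

\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.} 309, 2009.

\end{thebibliography}

\end{document}
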